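# The exact sequence of a Lagrangian cobordism from a single push-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan showed that an exact Lagrangian cobordism gives a long exact sequence between the morphism spaces of the augmentation categories of its ends. We prove this without the invariance or acyclicity of Cthulhu homology. Disks with two positive punctures show that the relevant chain map is injective on homology. When one augmentation is replaced by the DGA itself, the target has one-dimensional homology, and injectivity suffices. The same argument shows that the cobordism functor is faithful and injective on equivalence classes of objects.

## 1. Introduction

Consider Legendrian links $\Lambda_\pm$ in $\mathbb R^3$ with contact form $\alpha=dz-y\,dx$, and an exact Lagrangian cobordism $\Sigma$ from $\Lambda_-$ to $\Lambda_+$ in $(\mathbb R\times\mathbb R^3,d(e^t\alpha))$. The cobordism induces a map of Chekanov–Eliashberg DGAs [EHK16, Kar20], so it takes augmentations of $\Lambda_-$ to augmentations of $\Lambda_+$. Augmentations are the objects of the category $\mathcal Aug_+$ of [NRSSZ20], and Pan determined how their morphism spaces change.

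**Theorem 1.1** ([Pan17]; see Corollary 5.3). *Suppose $\Sigma$ has Maslov number $0$. Let $\epsilon^1_-,\epsilon^2_-$ be augmentations of $\Lambda_-$ over any field $\mathbb F$, and let $\epsilon^1_+,\epsilon^2_+$ be the augmentations induced by $\Sigma$. There is a long exact sequence*
$$\cdots\to H^k(\Sigma,\Lambda_-)\to H^kHom_+(\epsilon^1_+,\epsilon^2_+)\xrightarrow{i^k}H^kHom_+(\epsilon^1_-,\epsilon^2_-)\to H^{k+1}(\Sigma,\Lambda_-)\to\cdots$$

The ends may be links or empty, and $\Sigma$ may be disconnected. For knots, $\Sigma$ induces a functor $\Phi:\mathcal Aug_+(\Lambda_-)\to\mathcal Aug_+(\Lambda_+)$, and more is true.

**Theorem 1.2** ([Pan17]; see Section 5.3). *If $\Lambda_\pm$ are knots, then $i^0$ is an isomorphism and*
$$H^*Hom_+(\epsilon^1_+,\epsilon^2_+)\cong H^*Hom_+(\epsilon^1_-,\epsilon^2_-)\oplus\mathbb F^{-\chi(\Sigma)},$$
*with the last summand in degree $1$. The functor $\Phi$ is injective on equivalence classes of objects. On cohomology it is faithful, and it is fully faithful if $\chi(\Sigma)=0$.*

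Pan's proof, and the treatment of links in [CLLMPT24], rest on the acyclicity of the Cthulhu complex. This is obtained in [CDGG20] from an invariance theorem for Hamiltonian deformations that move the cylindrical ends. To study $\Phi$, Pan also matches disks on a two-copy of $\Sigma$ with disks and flow lines on $\Sigma$. Li [Li21] proved analogous results for a functor between sheaf categories, using microlocal methods.

We work with one fixed push-off of $\Sigma$. As usual, there is a chain map $g$ from a complex of chords at the positive end to a complex $E$ of intersection points and chords at the negative end. We apply an augmentation to only one of the two copies, and make two observations.

1. A quasi-isomorphism coming from the planar diagram of $\Lambda_+$ factors through $g$ on homology. Hence $g$ is injective on homology.
2. The homology of $E$ is one-dimensional at each base point.

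The source of $g$ has an evident nonzero class, so $g$ is a quasi-isomorphism. Neither the invariance theorem nor Pan's correspondence is needed.

The first observation uses known ingredients. The planar quasi-isomorphism is the one behind Sabloff duality [Sab06, EES09], in the module form used in [DR15, Leg23]. The disks come from rational symplectic field theory [Ekh08]. The complex in Section 4.3 is a dual form of Legout's $\mathrm{Cth}_+$ [Leg20], and a factorization of the same kind is used in [DS24] to prove invariance of Rabinowitz homology. Our contribution is to combine it with the second observation. This step is in the spirit of the principle that a full exact functor which kills no object is faithful (see [COS13]).

We cite the standard analysis of punctured disks, Chekanov's invariance theorem, the two-copy formulas of [NRSSZ20], and Floer's comparison with Morse theory. Components of $\Sigma$ with no positive end are handled by two known non-existence results, stated in Section 2.2. These are used for nothing else.

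**Outline.** Section 2 fixes coefficients. Section 3 describes $Hom_+$ through a module and proves the algebraic lemma behind the second observation. Section 4 proves the first observation, and Section 5 deduces the theorems.

## 2. The Chekanov–Eliashberg DGA and cobordism maps

### 2.1. The DGA

Let $\Lambda$ be a generic Legendrian link with a Maslov potential, a spin structure, and a base point $*_j$ on each component. We use the version $A(\Lambda)$ of the DGA [Che02, ENS02] in which only composable words are kept [Mis03]. It has an idempotent $e_j$ and an invertible generator $t_j$ for each base point. It also has a generator $a=e_{l(a)}a\,e_{r(a)}$ for each Reeb chord, where $l(a),r(a)$ index the components containing the ends of $a$.

An **augmentation** is a linear map $\epsilon:A(\Lambda)\to\mathbb F$ that is multiplicative on composable words, sends each $e_j$ to $1$, and vanishes on boundaries and in nonzero degrees. These are the augmentations of the usual DGA. Each defines a module $M$ with $Me_j=\mathbb F$.

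Modules are right dg modules. A module $K$ has **rank one** if, for every $j$, the homology of $Ke_j$ is one-dimensional and lies in degree $0$.

The free modules below have finitely many generators and a triangular differential. For such modules, acyclic implies contractible, and a quasi-isomorphism is a homotopy equivalence. Both properties therefore survive any change of coefficients.

### 2.2. Exact Lagrangian cobordisms

We assume that $\Sigma$ is cylindrical for $|t|\ge N$, where $N\geq1$. Exactness means that $e^t\alpha|_\Sigma$ has a primitive that is constant on $\{t\le -N\}$ and on $\{t\ge N\}$. Having Maslov number $0$, the surface $\Sigma$ is orientable. We fix a spin structure and a Maslov potential on it.

Let $J_{\rm cyl}$ be the cylindrical complex structure for which
$$x+iy\qquad\text{and}\qquad t-y^2/2+iz$$
are holomorphic. A polygon in the $xy$-plane with boundary on the diagram of a link lifts to a $J_{\rm cyl}$-holomorphic disk, uniquely up to $t$-translation. Indeed, $z$ solves a Dirichlet problem and determines $t$ up to a constant. These disks are regular [ENS02, DR16]. We fix a compatible $J$ that is regular for $\Sigma$ and equals $J_{\rm cyl}$ outside a compact subset of $\{|t|<N\}$.

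Write $A_\pm=A(\Lambda_\pm)$. Let $G$ be the linear span of the homotopy classes of paths in $\Sigma$ between base points. Let $B$ be obtained from $G$ by freely adjoining the chords of $\Lambda_-$, with the differential of $A_-$, reading $t_j$ as a boundary loop (compare [Li21]). Counting rigid disks on $\Sigma$ and recording their boundary arcs gives the DGA map
$$\phi:A_+\to B.$$

An augmentation $\epsilon$ of $B$ consists of an augmentation $\epsilon_-$ of $A_-$ and a rank one local system on $\Sigma$, trivialized at the base points, with monodromies $\epsilon_-(t_j)$ along $\Lambda_-$. The **induced augmentation** is $\epsilon_+=\epsilon\circ\phi$.

Fix two augmentations $\epsilon^1,\epsilon^2$ of $B$, with modules $M^1,M^2$ and local systems $\mathcal L^1,\mathcal L^2$. Put $\mathcal L=\mathrm{Hom}(\mathcal L^1,\mathcal L^2)$. We prove Theorem 1.1 with coefficients in $\mathcal L$. This is the constant system $\mathbb F$ when the two local systems agree, as they do in Pan's setting (see Section 5.3).

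Two known facts concern components without a positive end.

* **(N1)** $\Sigma$ has no closed component [Gro85].
* **(N2)** A nonempty link that bounds an exact Lagrangian cap has no augmentation. Its DGA over $\mathbb Z/2$, with $t_j=1$, is acyclic [DR15]. The existence of an augmentation does not depend on the field, since it is equivalent to the existence of a graded normal ruling [HR15, Lev17].

## 3. The augmentation category

### 3.1. The two-copy

Let $f:\Lambda\to(\frac12,1)$ be a Morse function with one maximum $x_j$ and one minimum $y_j$ on each component, placed next to $*_j$ as in [NRSSZ20]. We give all minima the same value. Let $\Lambda'$ be the $1$-jet of $\delta f$, for small $\delta>0$.

A mixed chord is **upward** if it runs from $\Lambda$ to $\Lambda'$, and **downward** otherwise. The mixed chords are the upward chords $x_j,y_j$, together with an upward chord $\hat a$ and a downward chord $\bar a$ for each chord $a$ of $\Lambda$.

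Given an augmentation $\epsilon^1$, let $R$ be the free $A(\Lambda)$-module on all mixed crossings of the diagram. Its differential counts rigid polygons with two mixed corners and any number of negative pure corners. The word on $\Lambda'$ is evaluated by $\epsilon^1$, and the word on $\Lambda$ is kept as a coefficient.

**Lemma 3.1.** *The module $R$ is contractible.*

*Proof.* Raise $\Lambda'$ until it lies entirely above $\Lambda$. The diagram is unchanged, but all mixed chords are now upward. Thus $R$ is obtained, by applying $\epsilon^1$, from the bimodule of composable words with one mixed chord in the DGA of this link. Now slide $\Lambda'$ horizontally until no mixed chords remain. Invariance of the DGA, with its link grading [Che02, ENS02, Mis03], shows that the bimodule is acyclic. It is therefore contractible, and so is $R$. ∎

By Stokes' theorem, the $\bar a$ span a submodule. Let $P$ be the quotient, graded by $|y_j|=0$, $|x_j|=1$ and $|\hat a|=|a|+1$. The definition of the morphism complex then reads
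$$Hom_+(\epsilon^1,\epsilon^2)=\mathrm{Hom}_{A(\Lambda)}(P,M^2).$$
Up to an overall sign, the two-copy formulas of [NRSSZ20, Section 4] give
$$
\begin{aligned}
dy_j&=0,\\
dx_j&=y_j\big(\epsilon^1(t_j)^{-1}t_j-1\big),\\
d\hat a&=y_{l(a)}\,a-\epsilon^1(a)\,y_{r(a)}+(\text{terms in the }x_j\text{ and the }\hat b).
\end{aligned}\tag{3.1}
$$
We write $P_\pm$ for the module of $(\Lambda_\pm,\epsilon^1_\pm)$.

### 3.2. A rank one lemma

Let $G_-\subset A_-$ be generated by the $t_j^{\pm1}$, and let $S\subset P_-$ be the free $G_-$-module on the $x_j,y_j$. By (3.1), $S$ is the twisted Morse complex of $f$ on the universal covers of the components of $\Lambda_-$. It has rank one.

Let $C$ be a bounded complex of $G$-modules in degrees $\ge0$, and let $\kappa:S\to C$ be a $G_-$-linear chain map. Define
$$P_\kappa=(C\otimes_GB)\oplus\bigoplus_a\hat aB,$$
where $d\hat a$ is computed in $P_-$ and each $x_j,y_j$ is then replaced by its image under $\kappa$.

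**Lemma 3.2.** *Suppose $C$ has rank one and each $\kappa(y_j)$ is nonzero in $H(C)$. Then $P_\kappa$ has rank one, and each $\kappa(y_j)$ is nonzero in $H(P_\kappa)$. Likewise $P_-$ has rank one, with homology spanned by the $y_j$.*

*Proof.* Call a word *reduced* if it is an idempotent or begins with a chord. The reduced words form a basis of $B$ as a left $G$-module. Hence we may replace $C$ by $H_0(C)$ without changing the homology of $P_\kappa$.

Choose a generator $m_j$ of each line $H_0(C)e_j$. Then $H_0(C)\otimes_GB$ has the basis $\{m_jw\}$, with $w$ reduced. By (3.1), the component
$$\bigoplus_a\hat aB\to H_0(C)\otimes_GB$$
of the differential sends $\hat aw$, for any word $w$, to a nonzero multiple of $m_{l(a)}aw$ plus a term with fewer chords. So it is injective, and its cokernel has the basis $\{m_j\}$. The cone of an injective chain map is quasi-isomorphic to its cokernel, which proves the first claim.

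For the second, use the same argument with $(A_-,G_-,S,\mathrm{id})$ in place of $(B,G,C,\kappa)$. ∎

## 4. Holomorphic strips for a pair of cobordisms

In this section we construct $g$ and show that it is injective on homology.

### 4.1. The push-off

Put $\sigma=e^t$. Use a Weinstein neighborhood of $\Sigma$ that is standard over the ends. There, for any function $h$, the graph of $d(h(\sigma)+\delta\sigma f)$ meets each level in $\Lambda'_\pm$ translated by $h'(\sigma)$ in the $z$-direction.

Let $\Sigma'$ be the graph of $dF$, where $F=h(\sigma)+\delta F_1$ is chosen as follows, with $0<\delta\ll\eta\ll1$.

* The function $h$ vanishes for $|t|\le N+2$. Elsewhere $h'$ has the sign of $t$, and $h'=\pm\eta$ for $\pm t\ge N+3$.
* For $t\ge N$, we set $F_1=\sigma f$.
* For $t\le-N$, we set $F_1=\sigma f+k(\sigma)$. Here $k=0$ for $t\ge-N-1$, $k'=-1$ for $t\le-N-2$, and $k''>0$ in between.
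* For $|t|\le N$, the function $F_1$ is Morse and has no local minimum on any component of $\Sigma$ with a negative end.

The intersection points of $\Sigma$ and $\Sigma'$ are the critical points of $F$, graded by Morse index. Those below $t=-N$ are one point $\check x_j$ over each $x_j$ and one point $\check y_j$ over each $y_j$, of index $1$ and $0$. The gradient of $F$ points out of $\Sigma_0=\Sigma\cap\{|t|\le N+2\}$.

Since $\Sigma'$ is close to $\Sigma$, regularity and compactness identify their rigid disks. So $\Sigma'$ also induces $\phi$.

Let $I$ be the free $B$-module on the intersection points. Let $R_\pm$ be the module $R$ of $(\Lambda_\pm,\epsilon^1_\pm)$, with coefficients extended to $B$. Split
$$R_\pm=U_\pm\oplus V_\pm$$
into the chords that are upward and downward at the ends of $\Sigma\cup\Sigma'$. At the positive end, $U_+=P_+\otimes B$. At the negative end the copy has been pushed down, so $U_-$ is spanned by the $\hat a$, and $x_j,y_j\in V_-$.

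By Stokes' theorem, $V_\pm$ is a submodule. Write $d$ for the differentials of $V_\pm$ and of the quotient $U_\pm$, and $b_\pm:U_\pm\to V_\pm$ for the remaining component. Lemma 3.1 says that $b_+$ is an isomorphism on homology.

### 4.2. The strips

A **strip** is a holomorphic map of $\mathbb R\times[0,1]$ with one edge on $\Sigma'$, one edge on $\Sigma$, and any number of negative boundary punctures at pure chords. Its two ends, the **input** and the **output**, are asymptotic to mixed chords or intersection points.

We order the edges so that an upward chord is a positive puncture as an input and a negative puncture as an output. For downward chords the roles are reversed. The possible inputs and outputs therefore generate
$$\mathrm{In}=U_+\oplus I\oplus V_-,\qquad \mathrm{Out}=V_+\oplus I\oplus U_-.$$
A **cylindrical strip** is defined in the same way for the cylinders over either end. Cylindrical strips are the lifts of the polygons defining $R_\pm$. Those counted by $b_\pm$ have two positive punctures.

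We use the standard compactness, transversality and gluing results for these disks [Ekh08, CDGG20]; see also [Leg20, Section 2].

**Action.** Compute energy with $e^t$ made constant for $|t|\ge N+3$. Intersection points, and the chords $x_j,y_j$ at the negative end, have action $O(\eta)$. For a chord $a$ of $\Lambda_-$ of length $\ell$, the chords $a$ and $\hat a$ have action $e^{-N-3}\ell+O(\eta)$, while $\bar a$ has action $-e^{-N-3}\ell+O(\eta)$. The action of the input is at least the total action of the output and the pure punctures. This gives:

**(A)** A strip from $I\oplus V_-$ to $I\oplus U_-$ has no pure punctures. Its output is an intersection point, and its input is an intersection point or one of the $x_j,y_j$.

**Regularity.** We let $J$ depend on the coordinate in $[0,1]$ by a small generic perturbation. It is supported in $-N<t<N+3$ and vanishes on the edges. This makes every strip meeting that region regular. Strips above the region are cylindrical.

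By (A), a strip below the region projects to a constant or a bigon in the plane. Its linearized operator is an extension of the planar operator, of index $\ge0$, by an operator in the $(t,z)$-direction. The latter has index $1$ if the input is a chord, and index $0$ otherwise. A Cauchy–Riemann operator of nonnegative index on a line bundle over a strip is onto, so these strips are regular too.

**Signs.** We orient moduli spaces by capping operators [EES05, Kar20; Sei08, Section 11]. At a mixed chord we use the capping operator of the underlying planar crossing. We add the line $\mathbb R\partial_t$ when the chord is an input. Accordingly, the chords in $\mathrm{In}$ have their degrees raised by one and their differential negated.

The linearized operator of a cylindrical strip is an extension of the planar one by $\bar\partial$ with real boundary conditions, which is onto with kernel $\mathbb R\partial_t$. Neither operator depends on which strand of a mixed crossing is higher. Hence a cylindrical strip has the sign of its polygon, and downward chords obey the same gluing rule as upward ones.

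### 4.3. The factorization

Define $T:\mathrm{In}\to\mathrm{Out}$, of degree $-1$, by counting rigid strips. As before, we apply $\epsilon^1$ to the word on $\Sigma'$ and keep the word on $\Sigma$.

Let $d$ act on $\mathrm{In}$ and $\mathrm{Out}$ summand by summand, where on $I$ it only differentiates coefficients. Define $\beta:\mathrm{Out}\to\mathrm{In}$ to be zero on $V_+$, the identity on $I$, and $b_-$ on $U_-$. Because of the shift, $d\beta=\beta d$. Extend $b_+$ by zero to a map $\mathrm{In}\to\mathrm{Out}$.

**Lemma 4.1.** $\;dT+Td+T\beta T=\pm b_+$.

*Proof.* We count the ends of the one-dimensional spaces of strips. By exactness, no part of a limiting building with boundary on a single Lagrangian can lack a positive puncture. So the building is a chain of strips, with pure disks attached at negative punctures.

All pieces are regular. A node at an intersection point contributes one to the dimension, and a nontrivial cylindrical piece contributes at least one. Hence there is exactly one such node or piece. The cases are as follows.

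1. *A node at an intersection point.* This gives the part of $T\beta T$ passing through $I$.
2. *A pure disk at the negative end.* On $\Sigma'$ these contribute zero, since $\epsilon^1\partial=0$. On $\Sigma$ they give the part of $dT$ that differentiates coefficients.
3. *A cylindrical strip with one positive puncture.* At the positive end, that puncture must be an end of the whole chain. At the negative end, the same holds for its negative mixed puncture. So the strip is first or last in the chain, giving $Td$ and the rest of $dT$.
4. *A cylindrical strip with two positive punctures at the negative end.* It lies between two strips counted by $T$, giving the rest of $T\beta T$.
5. *A cylindrical strip with two positive punctures at the positive end.* It is the whole chain, giving $b_+$.

The pure punctures of a strip at the positive end are filled by rigid disks on $\Sigma'$ and $\Sigma$. This produces the coefficients $\epsilon^1\circ\phi$ and $\phi$ used in $R_+$.

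By gluing, each listed building occurs as exactly one end. Cases 4 and 5 each carry an overall sign. We absorb the first into the definition of $T$ on $V_-$, and the second is the sign in the statement. ∎

Put $d_T=d+T\beta$ on $\mathrm{Out}$. Then
$$d_T^2=(dT+Td+T\beta T)\beta=\pm b_+\beta=0.$$
Since $\beta$ vanishes on $V_+$, the module $(V_+,d)$ is a submodule of $(\mathrm{Out},d_T)$. Let $E=I\oplus U_-$ be the quotient, and let $g:U_+\to E$ be induced by $T$.

**Proposition 4.2.** *The map $g$ is a chain map and is injective on homology.*

*Proof.* In terms of the unshifted differential of $U_+$, Lemma 4.1 says
$$d_T(Tu)-T(du)=\pm b_+u\qquad(u\in U_+).$$
Modulo $V_+$, this shows that $g$ is a chain map.

Suppose $u$ is a cycle and $gu$ is a boundary. Then $Tu=d_Tw+v$ with $v\in V_+$, and therefore $\pm b_+u=dv$. Since $b_+$ is injective on homology, $u$ is a boundary. ∎

## 5. Main result

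### 5.1. The thin strips

By (A), $I$ is a submodule of $E$ of the form $C\otimes_GB$, where $C$ is the free $G$-module on the intersection points. Moreover, the component $V_-\to I$ of $T$ kills the $\bar a$ and restricts to a map $\kappa:S\to C$. Lemma 4.1 shows that $\kappa$ is a chain map. Comparing definitions gives
$$E=P_\kappa.$$

**Lemma 5.1.**

1. *The complex $C$ is homotopy equivalent to the Morse complex of $F$ with coefficients in $G$, twisted by $\mathcal L^1$. It has rank one, and each $\check y_j$ is nonzero in homology.*
2. *We have $\kappa(y_j)=\pm\check y_j$.*

*Proof.* (1) Fix $\eta$ and a small neighborhood of $\Sigma_0$. Along its boundary, $\Sigma$ and $\Sigma'$ stay a definite distance apart as $\delta\to0$. Strips between intersection points have area $O(\delta)$, so by monotonicity they remain in this neighborhood. The same holds for continuation strips for a change of $J$.

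We may therefore apply Floer's theorem [Flo89]: for a $C^2$-small Morse function and a suitable $J$, the strips between the zero section and the graph of its differential correspond to gradient lines. (The version with signs and twisted coefficients is also used in [CDGG20].) This identifies $Ce_j$, up to homotopy, with the Morse complex of the universal cover of the component containing $*_j$. By (N1) that cover is contractible. So $C$ has rank one, and every minimum is nonzero in Morse homology.

The continuation map is the identity plus terms that lower action. On a component with a negative end, the $\check y_j$ are the only minima, and they have equal action. The continuation map thus fixes them.

(2) A strip counted by $\kappa(y_j)$ has no pure punctures, so its edge on $\Sigma$ stays in one component. It ends at a minimum, hence at some $\check y_i$.

We first confine the strip by the argument of [AS10, Lemma 7.2]. Choose a regular level $t_0\in(-N-1,-N)$. The part of the strip in $\{t\ge t_0\}$ is compact, and its area is the integral of $e^t\alpha$ over its boundary. The arcs on $\Sigma$ and $\Sigma'$ contribute zero, because both primitives are constant at level $t_0$. The arcs in the level contribute at most zero, because $dt\circ J=-\alpha$ there. So this part is empty.

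The projection of the strip to the plane is therefore holomorphic. Its area is $\delta(f(y_j)-f(y_i))=0$, so it is constant and $i=j$. The strip lies in the $(t,z)$-plane over $y_j$. In that plane, below $t_0$, $\Sigma$ is a horizontal line and $\Sigma'$ is a graph crossing it once. The only strip is the Riemann map onto the region between them that extends to $t=-\infty$. ∎

### 5.2. The long exact sequence

**Theorem 5.2.** *The map $g:P_+\otimes B\to E$ is a homotopy equivalence.*

*Proof.* By Lemmas 3.2 and 5.1, $E$ has rank one. By Proposition 4.2, $g$ is injective on homology.

Define $\mu:P_+\otimes B\to M^1$ by $\mu(y_jw)=\epsilon^1(w)$, and by zero on the other generators. It is a chain map by (3.1), so each $y_j$ is nonzero in $H(P_+\otimes B)$. Thus $g$ is an isomorphism on homology at every base point of $\Lambda_+$. Paths are invertible in $B$, so the same holds at all base points of every component of $\Sigma$ with a positive end. If there are no other components, we are done.

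In general, let $K$ be the cone of $g$, and let $\Sigma_c$ be the union of the components on which $H(K)\ne0$. If nonempty, $\Sigma_c$ is a cap for a sublink $\Lambda_c\subset\Lambda_-$. The space $H(Ke_j)$ is a line in degree $0$ for $*_j\in\Lambda_c$, and is zero otherwise.

Homotopy transfer makes $H(K)$ a dg module over $A_-$. To see this, resolve the relations $t_jt_j^{-1}=t_j^{-1}t_j=e_j$ by generators of positive degree, obtaining a cofibrant model of $A_-$. An action of a cofibrant DGA can be transported along the homotopy equivalence $K\simeq H(K)$ [BM03]. The added generators act by zero for degree reasons, so the action descends to $A_-$.

Words that visit a component outside $\Lambda_c$ act by zero. We have thus found an augmentation of $A(\Lambda_c)$, contradicting (N2). Hence $K$ is acyclic. ∎

**Corollary 5.3.** *Theorem 1.1 holds, with coefficients in $\mathcal L$.*

*Proof.* Let $\iota:P_-\otimes B\to E$ be the chain map given by $\kappa$ on $S$ and by the identity on the $\hat a$. Its cone is homotopy equivalent to $\mathrm{Cone}(S\otimes_{G_-}G\xrightarrow{\kappa}C)\otimes_GB$.

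Since $S$ is free and $C$ has homology only in degree $0$, a chain map $S\to C$ is determined up to homotopy by the classes of the images of the $y_j$. These classes lie in the lines $H(Ce_j)$. They are nonzero both for $\kappa$ and for the map induced by the inclusion $\Lambda_-\subset\Sigma$. The two maps are therefore homotopic after rescaling each summand of $S$, and their cones are equivalent. It follows that
$$H^k\mathrm{Hom}_B(\mathrm{Cone}(\iota),M^2)\cong H^k(\Sigma,\Lambda_-;\mathcal L).$$

Apply $\mathrm{Hom}_B(-,M^2)$ to the triangle $P_-\otimes B\to E\to\mathrm{Cone}(\iota)$. By Theorem 5.2, $g^*$ identifies the middle cohomology with $H^*Hom_+(\epsilon^1_+,\epsilon^2_+)$. This gives the sequence, with $i=\iota^*\circ(g^*)^{-1}$. ∎

### 5.3. Faithfulness and injectivity

Let $\Lambda_\pm$ be knots. Since $\Lambda_-$ has an augmentation, (N1) and (N2) show that $\Sigma$ is connected. An arc from $*_+$ to $*_-$ determines a retraction of $\Sigma$ onto $\Lambda_-$ having that arc as its fiber over $*_-$. This induces a map $\rho:B\to A_-$.

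The DGA map used in [Pan17] is $\rho\circ\phi$, so we take $\epsilon^i=\epsilon^i_-\circ\rho$. All augmentations of a knot agree on the base point generator [Lev17], so $\mathcal L=\mathbb F$. By its definition [NRSSZ20, Section 3], $\Phi$ acts on morphisms as the dual of a chain map
$$\psi:P_+\otimes A_-\to P_-,\qquad\psi(y_+)=y_-.$$
We need nothing else about $\psi$.

*Proof of Theorem 1.2.* Since $E$ has rank one, $\iota(y_-)$ is homologous to a nonzero multiple of $g(y_+)$ transported along the arc. Change coefficients by $\rho$, and let $g^{-1}$ be a homotopy inverse of $g$. Then
$$\psi\circ g^{-1}\circ\iota:P_-\to P_-$$
sends $[y_-]$ to a nonzero multiple of itself. By Lemma 3.2, $[y_-]$ spans $H(P_-)$, so this map is a homotopy equivalence. Dualizing, $i\circ\Phi$ is an automorphism of $H^*Hom_+(\epsilon^1_-,\epsilon^2_-)$.

Hence $\Phi$ is faithful on cohomology and $i$ is surjective. The long exact sequence splits into short exact sequences. The space $H^*(\Sigma,\Lambda_-)$ has dimension $-\chi(\Sigma)$ and lies in degree $1$, which gives the direct sum formula. It also shows that $i$, and therefore $\Phi$, is an isomorphism in all degrees other than $1$, and in every degree if $\chi(\Sigma)=0$.

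In particular, $\Phi$ is fully faithful on the categories $H^0\mathcal Aug_+$. Two augmentations with equivalent images are therefore equivalent. ∎
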